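\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Zero sets of the Nevanlinna class in lineally convex domains]
{A volume estimate for the $\bar{\partial}$-equation and a short proof of the
characterization of Nevanlinna zero sets in lineally convex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}


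\begin{abstract}
Charpentier, Dupain and Mounkaila proved that the Blaschke condition
characterizes the divisors of Nevanlinna functions in a smooth bounded lineally
convex domain of finite type. We give a short proof which needs no
Diederich--Forn{\ae}ss support function, no theory of extremal bases, no
$\db$-Neumann theory and no estimate for the operator $d$.

We solve a single $\db$-equation, for the radial logarithmic derivative of a
function defining the divisor. Only an $L^1$ estimate with respect to volume is
required. It is affinely invariant, does not involve the type, and comes from a
kernel built with square roots of affine functions.
\end{abstract}

\keywords{lineally convex, finite type, $\db$-equation, Nevanlinna class,
Blaschke condition}

\maketitle

\section{Introduction}

The description of the zero sets of the Nevanlinna class by the Blaschke
condition is due, in strictly pseudoconvex domains, to G. M. Henkin and H. Skoda
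(\cite{Hen75,Sko76}). It was extended to convex domains of finite type in
\cite{BCD98,Cum01,DM01}, and to lineally convex domains of finite type by
Ph. Charpentier, Y. Dupain and M. Mounkaila in \cite{CDM14}.

This last extension rests on a large body of work: Conrad's extremal bases and
pseudodistance (\cite{Con02}), the support function of \cite{DF03} and its
estimates in \cite{DFi06}, the theory of geometrically separated domains
(\cite{CD14}), and Kohn's global regularity theorem. Our purpose is to prove the
same statement without these tools:

\begin{thm}[\cite{CDM14}]\label{thm:main}
Suppose that $\Omega\subset\Cx^n$ is a smoothly bounded lineally convex domain
of finite type. The divisors of the functions in the Nevanlinna class of
$\Omega$ are exactly the divisors satisfying the Blaschke condition.
\end{thm}

The usual scheme solves a $d$-equation with anisotropic estimates, and then a
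$\db$-equation with estimates on the boundary. We put instead the origin in
$\Omega$, set $\Rad=\sum z_j\,\partial/\partial z_j$, and look for a function
$F$ defining the divisor such that $\Rad F/F\in L^1(\Omega)$. Such a function is
in the Nevanlinna class. It is obtained from an arbitrary defining function
$F_0$ in three steps. An estimate of Malliavin type shows that
$\db(\Rad F_0/F_0)$ has finite mass for a natural anisotropic norm; finite type
is used only there. Solving a $\db$-equation then gives a holomorphic $H$ such
that $\Rad F_0/F_0-H$ is integrable. Finally $F=F_0e^{-h}$, where
$\Rad h=H-H(0)$, and no estimate of $h$ is needed. The second step requires only
the following result, whose norm is defined in \eqref{eq:mass}:

\begin{thm}\label{thm:dbar}
Let $\Omega\subset\Cx^n$, $n\geq2$, be a smoothly bounded lineally convex
domain, of finite type or not. If $f$ is a $\db$-closed $(0,1)$-form with
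measure coefficients and $\tn{f}<\infty$, there is a function $g$ with $\db g=f$
and $\int_\Omega|g|\,dV\leq C\tn{f}$, where $C$ depends only on $n$.
\end{thm}

Apart from textbook material, we quote only the classical qualitative properties
of lineally convex domains listed after Definition \ref{def:lc} and the weighted
Koppelman identity stated in Section \ref{sec:kop}.

\section{A volume estimate for the $\db$-equation in lineally convex domains}
\label{sec:dbar}

Let $\Omega=\{\rho<0\}$ be a bounded domain, where $\rho$ is smooth on $\Cx^n$
and constant near infinity, with $d\rho\neq0$ on $\{\rho=0\}$. We write $\delta$
for the distance to $\partial\Omega$; it is comparable to $-\rho$ in $\Omega$.

\begin{defn}\label{def:lc}
$\Omega$ is \emph{lineally convex} if, for each $p\in\partial\Omega$, the
complex tangent hyperplane at $p$ does not meet $\Omega$ near $p$.
\end{defn}

We assume $n\geq2$ (for $n=1$, see the end of Section \ref{sec:zero}). Such a
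domain has the following properties (\cite[Section 4.6]{Hor94},
\cite[Chapter 2]{APS04}; the first is the theorem of Yuzhakov and Krivokolesko,
\cite[Proposition 4.6.4]{Hor94}):
\begin{itemize}
\item[(G1)] the complex tangent hyperplanes do not meet $\Omega$ at all;
\item[(G2)] every nonempty intersection of $\Omega$ with a complex line is
connected and simply connected;
\item[(G3)] $\Omega$ is pseudoconvex and contractible.
\end{itemize}

As in \cite{Cum01,DM01,CDM14}, we use a weighted kernel of B. Berndtsson and
M. Andersson (\cite{BA82}). K. Diederich and E. Mazzilli take the weight from a
support function. So do the authors of \cite{CDM14}, but their weight is only
locally holomorphic, and Kohn's theory is needed to remove the resulting error.
The later paper \cite{CD17} builds on the same construction. Closer to ours is
the approach of A. Cumenge, whose weight is a high power of the normalized
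Bergman kernel. We replace that kernel by an explicit algebraic function, using
the square root trick from Koebe's proof of the Riemann mapping theorem. The
weight is then globally holomorphic, and the integral to be estimated is
computed by a linear change of variables.

In this Section the constants in $\lesssim$ and $\simeq$ depend only on $n$.

\subsection{Geometry and holomorphic weights}

\subsubsection{The norms given by the inscribed discs}

For $z\in\Omega$, let $\Omega_z^*$ be the set of complex linear forms $\xi$ such
that $1+\xi(\,\cdot-z)$ has no zero in $\Omega$. It is compact because $\Omega$
is open. Put
\[
|v|_z=\max_{\xi\in\Omega_z^*}|\xi(v)|,\qquad B(z,r)=\{w:\ |w-z|_z<r\}.
\]
This norm is well known; see \cite{NPZ11,NT12} and, for this formula,
\cite[Lemma 2.1]{Sar26}.

\begin{lem}\label{lem:norm}
Let $z,w\in\Omega$ and $t=|w-z|_z$.
\begin{enumerate}
\item $|v|_z<1$ if and only if $z+\lambda v\in\Omega$ for all $|\lambda|\leq1$.
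Thus $|\cdot|_z$ is a norm, $B(z,1)\subset\Omega$, and
$\max_{|v|=1}|v|_z=1/\delta(z)$.
\item $(1-t)|v|_w\leq|v|_z\leq(1+t)|v|_w$ and
$(1-t)\delta(z)\leq\delta(w)\leq(1+t)\delta(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
If the disc lies in $\Omega$ and $\xi\in\Omega_z^*$, then $1+\lambda\xi(v)\neq0$
for $|\lambda|\leq1$, so $|\xi(v)|<1$. Otherwise the disc contains a boundary
point, and by (G1) the tangent hyperplane there gives $\xi\in\Omega_z^*$ with
$|\xi(v)|\geq1$. This proves (1). The map $\xi\mapsto\xi/(1+\xi(w-z))$ is a
bijection from $\Omega_z^*$ onto $\Omega_w^*$, and $|\xi(w-z)|\leq t$. This gives
the first part of (2), and maximizing over $|v|=1$ gives the second.
\end{proof}

If $\omega$ is an alternating form on $\Cx^n$ or on $\Cx^n\times\Cx^n$, we denote
by $\|\omega\|_z$ its norm as a real multilinear form, each copy of $\Cx^n$ being
equipped with $|\cdot|_z$. A form with measure coefficients on $\Omega$ can be
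written $f=\phi\,\mu$, with $\phi$ a Borel form and $\mu$ a positive measure,
and we set
\begin{equation}\label{eq:mass}
\tn{f}=\int_\Omega\|\phi(z)\|_z\,d\mu(z).
\end{equation}
For a function this is the $L^1(\Omega)$ norm. Convergence for $\tn{\cdot}$
implies convergence as distributions.

Next comes the standard Whitney covering for slowly varying norms
(cf. \cite[Section 1.4]{Hor83}). Fix a maximal set $A\subset\Omega$ such that the
balls $B(a,1/10)$, $a\in A$, are disjoint, and put $B_a=B(a,1/2)$. By Lemma
\ref{lem:norm},
\begin{equation}\label{eq:slow}
\tfrac12|\cdot|_z\leq|\cdot|_a\leq\tfrac32|\cdot|_z
\quad\text{and}\quad
\tfrac12\delta(a)\leq\delta(z)\leq\tfrac32\delta(a)\qquad(z\in B_a).
\end{equation}

\begin{lem}\label{lem:cover}
The balls $B(a,1/4)$ cover $\Omega$. The family $(B_a)$ is locally finite in
$\Omega$, and no point lies in more than $16^{2n}$ of its members.
\end{lem}

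\begin{proof}
Let $z\in\Omega$. By maximality $B(z,1/10)$ meets some $B(a,1/10)$, at $y$ say.
Then $|\cdot|_a\leq\frac{11}{10}|\cdot|_y\leq\frac{11}{9}|\cdot|_z$, so
$|z-a|_a<\frac1{10}+\frac{11}{90}<\frac14$. If $z\in B_a$, then $|a-z|_z<1$ and
$B(a,1/10)$ contains the $|\cdot|_z$-ball of center $a$ and radius $1/15$.
Comparing volumes gives the bound $16^{2n}$. Finally, $\delta(a)$ is bounded
below when $B_a$ meets a given compact subset of $\Omega$, and the Euclidean
balls of center $a$ and radius $\delta(a)/10$ are disjoint. Hence there are
finitely many such $a$.
\end{proof}

Smoothing a piecewise linear function of $|z-a|_a$, we get
$\psi_a\in\mathcal{C}_c^\infty(B_a)$ with $0\leq\psi_a\leq1$, $\psi_a=1$ on
$B(a,1/4)$ and $\|d\psi_a\|_a\lesssim1$. The functions
$\chi_a=\psi_a/\sum_b\psi_b$ form a partition of unity, and
\begin{equation}\label{eq:partition}
\sum_{a\in A}\|d\chi_a(z)\|_z\lesssim1.
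\end{equation}

At each $a\in A$ we take as coordinates the equations of $n$ hyperplanes missing
$\Omega$, as in \cite{NPZ11}, and we select them by Auerbach's argument. Choose
$\xi_1,\dots,\xi_n\in\Omega_a^*$ maximizing $J_a=|\det(\xi_1,\dots,\xi_n)|^2$.
Since $|\cdot|_a$ is a norm, $J_a>0$. Let $e_1,\dots,e_n$ be the dual basis; we
omit the index $a$ from $\xi_j$ and $e_j$. Replacing $\xi_j$ by
$\xi\in\Omega_a^*$ multiplies the determinant by $\xi(e_j)$, so
$|\xi(e_j)|\leq1$. Therefore
\begin{equation}\label{eq:basis}
|e_j|_a=1,\qquad\max_j|\xi_j(v)|\leq|v|_a\leq\sum_j|\xi_j(v)|.
\end{equation}

\subsubsection{The holomorphic weights}

For $Q=\sum Q_j\,d\zeta_j$ we write $\langle Q,v\rangle=\sum Q_jv_j$.

\begin{lem}\label{lem:weight}
For each $a\in A$ there is a $(1,0)$-form $Q_a$ in $\zeta$, with coefficients
holomorphic in $(\zeta,z)\in B_a\times\Omega$, such that
\[
\|Q_a\|_a\lesssim1,\qquad
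|1+\langle Q_a,\zeta-z\rangle|\lesssim(1+|\zeta-z|_a)^{-1/2}.
\]
\end{lem}

\begin{proof}
By (G3), $1+\xi_j(\,\cdot-a)$ has a holomorphic square root $\varphi_j$ on
$\Omega$ with $\varphi_j(a)=1$. It never takes two opposite values. Indeed, if
$\varphi_j(z)^2=\varphi_j(z')^2$ with $z\neq z'$, then $\xi_j$ is constant on the
complex line through $z$ and $z'$. This line meets $\Omega$ in a connected set,
so $\varphi_j(z)=\varphi_j(z')\neq0$.

The disc $\{a+\lambda e_j:|\lambda|<1\}$ lies in $\Omega$, so $\varphi_j(\Omega)$
contains the open set $D=\{\sqrt{1+\lambda}:|\lambda|<1\}$. Hence
$-\varphi_j(z)\notin D$ for all $z\in\Omega$. For $\zeta\in B_a$, however,
$\varphi_j(\zeta)$ lies in the fixed compact subset
$\{\sqrt{1+\lambda}:|\lambda|\leq1/2\}$ of $D$. It follows that
\[
|\varphi_j(\zeta)+\varphi_j(z)|^2\gtrsim1+|\varphi_j(z)|^2
\gtrsim1+|\xi_j(\zeta-z)|.
\]
Thus the functions
\[
W_j=\frac{2\varphi_j(\zeta)}{\varphi_j(\zeta)+\varphi_j(z)}
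=1+\frac{\xi_j(\zeta-z)}{(\varphi_j(\zeta)+\varphi_j(z))^2}
\]
satisfy $|W_j|\lesssim(1+|\xi_j(\zeta-z)|)^{-1/2}$. Put
\[
Q_a=\sum_{j=1}^n\frac{W_1\cdots W_{j-1}}{(\varphi_j(\zeta)+\varphi_j(z))^2}
\,d\xi_j(\zeta).
\]
By telescoping, $1+\langle Q_a,\zeta-z\rangle=W_1\cdots W_n$. Both estimates now
follow from \eqref{eq:basis}.
\end{proof}

\subsection{The Koppelman formula}\label{sec:kop}

Let $s=\sum s_j\,d\zeta_j$ and $Q=\sum Q_j\,d\zeta_j$ be smooth on
$\Omega\times\Omega$, with $Q$ holomorphic in $z$. Assume that on each compact
set $|s|\leq C|\zeta-z|$ and $|\langle s,\zeta-z\rangle|\geq c|\zeta-z|^2$ for
some $C,c>0$. Put $W=1+\langle Q,\zeta-z\rangle$ and let $M\geq n$ be an integer.
Define
\[
K=\sum_{k=0}^{n-1}c_k\,W^{M-k}\,
\frac{s\wedge(\db s)^{n-1-k}\wedge(\db Q)^k}{\langle s,\zeta-z\rangle^{n-k}},
\qquad Tf(z)=\pm\int_{\zeta\in\Omega}f(\zeta)\wedge K(\zeta,z),
\]
where $\db$ acts on both variables. For suitable constants $c_k=c_k(n,M)$, and
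signs depending on the degree of $f$, every smooth compactly supported
$(0,1)$-form satisfies
\begin{equation}\label{eq:kop}
f=\db Tf+T\db f.
\end{equation}
This is the formula of \cite{BA82} with $G(x)=x^M$, applied on smooth subdomains
exhausting $\Omega$. There is no boundary term because $f$ has compact support.
There is no projection term because $(\db Q)^n$ has bidegree $(n,n)$ in $\zeta$.

Formula \eqref{eq:kop} remains true when $f$ has compact support and $f$ and
$\db f$ have measure coefficients. Indeed $K$ is continuous off the diagonal and
locally $O(|\zeta-z|^{1-2n})$. Its integral in $z$ against a test form is
therefore continuous in $\zeta$, and we may mollify $f$ and pass to the limit.

We choose $M=5n+1$ and
\[
Q=\sum_{a\in A}\chi_a(\zeta)Q_a,\qquad s=\sum_{a\in A}\chi_a(\zeta)s_a,
\quad\text{where}\quad
s_a=\sum_{j=1}^n\overline{\xi_j(\zeta-z)}\,d\xi_j(\zeta).
\]

\begin{lem}\label{lem:kernel}
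These forms satisfy the above hypotheses and, with $t=|\zeta-z|_\zeta$,
\[
\|K(\zeta,z)\|_\zeta\lesssim t^{1-2n}(1+t)^{-3}.
\]
\end{lem}

\begin{proof}
We have $W=\sum\chi_a(1+\langle Q_a,\zeta-z\rangle)$ and
$\db Q=\sum\db\chi_a\wedge Q_a$. So \eqref{eq:slow}, \eqref{eq:partition},
\eqref{eq:basis} and Lemma \ref{lem:weight} give
\[
|W|\lesssim(1+t)^{-1/2},\quad\|\db Q\|_\zeta\lesssim1,\quad
\|s\|_\zeta\lesssim t,\quad\|\db s\|_\zeta\lesssim1+t,\quad
\langle s,\zeta-z\rangle\simeq t^2.
\]
The norm of the $k$-th term of $K$ is thus
$\lesssim t^{1-2n}\,t^{2k}(1+t)^{n-1-k-(M-k)/2}$, and
$n-1+k-(M-k)/2\leq-3$ for $k\leq n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dbar}}

We first show that every form $f=\phi\,\mu$ of bidegree $(0,1)$ or $(0,2)$,
closed or not, satisfies
\begin{equation}\label{eq:T}
\tn{Tf}\lesssim\tn{f}.
\end{equation}
Fix $\zeta$, and $a$ such that $\zeta\in B_a$. Expand $\phi(\zeta)\wedge K$ in
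the coordinates $\xi_j$. By \eqref{eq:basis}, its part of top degree in $\zeta$
is $\omega\wedge dV(\zeta)$, where $\omega$ is a function or a $(0,1)$-form in
$z$ with $\|\omega\|_\zeta\lesssim J_a\|\phi(\zeta)\|_\zeta\|K\|_\zeta$. Lemma
\ref{lem:norm} gives $\|\omega\|_z\leq(1+t)\|\omega\|_\zeta$. The substitution
$y_j=\xi_j(z-\zeta)$ has real Jacobian $J_a$, and $|y|\simeq t$. Hence
\[
\int_\Omega\|\omega\|_z\,dV(z)\lesssim
\|\phi(\zeta)\|_\zeta\int_{\Cx^n}\frac{dV(y)}{|y|^{2n-1}(1+|y|)^2}
\lesssim\|\phi(\zeta)\|_\zeta.
\]
Integrating against $\mu$ proves \eqref{eq:T}.

Now let $f$ be as in the Theorem. Enumerate $A$, and let $\eta_i$ be the sum of
the first $i$ functions $\chi_a$. By \eqref{eq:kop},
\[
\eta_if=\db T(\eta_if)+T(\db\eta_i\wedge f).
\]
On each compact set $\eta_i=1$ for large $i$, and $\|\db\eta_i(z)\|_z\lesssim1$
by \eqref{eq:partition}. By dominated convergence, $\tn{f-\eta_if}$ and
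$\tn{\db\eta_i\wedge f}$ tend to $0$. Then \eqref{eq:T} shows that $g=Tf$ solves
$\db g=f$ with the required bound. \qed

\section{An anisotropic estimate for closed positive currents in finite type}
\label{sec:currents}

From now on $\Omega$ is also of finite type, and constants may depend on $\Omega$
and $\rho$. All we use of this hypothesis is that no complex line has infinite
order of contact with $\partial\Omega$.

For $v\in\Cx^n$ put $\partial_v=\sum v_j\,\partial/\partial z_j$ and
$\db_v=\sum\bar v_j\,\partial/\partial\bar z_j$. Let $u\not\equiv-\infty$ be
plurisubharmonic in $\Omega$ and let $\mu=\frac14\Delta u$. Then
\[
\partial_v\db_{v'}u=\theta(v,v')\,\mu,
\]
where $z\mapsto\theta_z$ is a Borel family of nonnegative Hermitian forms of
trace $1$. We set
\[
\kappa(z)=\max\{\theta_z(v,v):\ |v|_z\leq1\}\leq(\diam\Omega)^2.
\]

\begin{thm}\label{thm:mall}
There is a constant $C$, independent of $u$, such that
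\[
\int_\Omega\frac{\kappa}{\delta}\,d\mu\leq C\int_\Omega\delta\,d\mu.
\]
\end{thm}

This is a form of the Malliavin estimate proved in \cite{BCD98} for convex
domains and in \cite{CDM14} for geometrically separated ones. We keep the idea of
those proofs: integrate by parts against a cutoff function, apply the
Cauchy--Schwarz inequality, and absorb a small term. The simplification is that
we merely translate each ball $B_a$ inward, with its basis frozen, so that only
constant vector fields occur.

\medskip
\emph{First step: the use of finite type.}

\begin{lem}\label{lem:type}
There is an integer $m\geq2$ such that, for $z\in\Omega$ and $v\in\Cx^n$,
\[
|v|\lesssim\delta(z)^{1/m}|v|_z,\qquad
|\rho(z+v)-\rho(z)|\lesssim\delta(z)\,(|v|_z+|v|_z^m).
\]
\end{lem}

\begin{proof}
For $z\in\overline\Omega$ and $|e|=1$, the function
$\lambda\mapsto\rho(z+\lambda e)$ has a nonzero Taylor coefficient at $0$ (the
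constant term if $z\in\Omega$). By compactness there is $m\geq2$ such that the
largest modulus of a coefficient of order at most $m$ is uniformly bounded below.
All norms on the polynomials of degree at most $m$ in $\lambda,\bar\lambda$ are
equivalent, so Taylor's formula gives
\[
\max_{|\lambda|\leq r}|\rho(z+\lambda e)|\gtrsim r^m
\]
for small $r$. By monotonicity this holds for all $r\leq\diam\Omega$.

Let $|v|_z=1$. By Lemma \ref{lem:norm}, $|\rho(z+\lambda v)|\lesssim\delta(z)$
for $|\lambda|\leq1$. Hence $|v|^m\lesssim\delta(z)$, which is the first
inequality. Consequently, for all $\lambda\in\Cx$,
\[
\rho(z+\lambda v)-\rho(z)=P(\lambda)+O(|\lambda|^m\delta(z)),
\]
where $P$ is the Taylor polynomial of order $m-1$ and $P(0)=0$. As $P$ is
$O(\delta(z))$ on the unit disc, so are its coefficients. The second inequality
follows.
\end{proof}

\emph{Second step: translation of the balls.} For $a\in A$, let $\nu_a$ minimize
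$d\rho(a)\nu$ among the $4n$ unit vectors $\nu$ parallel to the real coordinate
axes. There are $c,r_0>0$ such that
\begin{equation}\label{eq:inward}
d\rho(y)\nu_a\leq-c\qquad\text{if }\delta(a)<r_0\text{ and }|y-a|<r_0.
\end{equation}
Let $L$ be a large number, to be fixed at the end, and put
$\ell_a=L^{m+1}\delta(a)$. The implicit constants below do not depend on $L$.
Part (2) of the next Lemma is the familiar growth of the inscribed discs with
the depth (cf. \cite{BCD98,Con02,Sar26}).

\begin{lem}\label{lem:translate}
For each large $L$ there is $\delta_L>0$ such that the set
$A_L=\{a\in A:\delta(a)<\delta_L\}$ has the following properties.
\begin{enumerate}
\item If $a\in A_L$, $0\leq r\leq2\ell_a$ and $w\in B_a+r\nu_a$, then
$w\in\Omega$, $d\rho(w)\nu_a\leq-c$ and $\delta(w)\simeq\delta(a)+r$.
\item If moreover $r\geq\ell_a$, then $|\cdot|_w\leq L^{-1}|\cdot|_a$.
\item For every $w\in\Omega$,
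\[
\sum_{a\in A_L}\frac1{\delta(a)}\int_0^{2\ell_a}\mathbf{1}_{B_a}(w-r\nu_a)\,dr
\lesssim\log L.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in B_a$, $|v|_a\leq L$ and $0\leq r\leq2\ell_a$. By Lemma \ref{lem:type},
$|z+v+r\nu_a-a|\lesssim L\delta(a)^{1/m}+\ell_a$. If $\delta_L$ is small,
\eqref{eq:inward} therefore applies at all the points $z+v+r\nu_a$, and
\[
\rho(z+v+r\nu_a)\leq\rho(z+v)-cr.
\]
Taking $v=0$ gives (1), the upper bound for $\delta(w)$ being clear. If
$r\geq\ell_a$, Lemma \ref{lem:type} bounds the right side by
$(CL^m-cL^{m+1})\delta(a)$, which is negative for large $L$. So $w+v\in\Omega$
whenever $|v|_a\leq L$, and (2) follows from Lemma \ref{lem:norm}.

For (3) it is enough to sum over those $a$ for which $\nu_a$ is a given vector
$\nu$. Put $y(r)=-\rho(w-r\nu)$. Let $I$ be the set of $r\geq0$ such that
$r\leq2\ell_a$ and $w-r\nu\in B_a$ for one of these $a$. By \eqref{eq:slow} and
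Lemma \ref{lem:cover}, the sum is $\lesssim\int_Idr/y(r)$. If $r\in I$, then (1)
shows that $y>0$ and $y'\leq-c$ on $[0,r]$, and that $y(0)\lesssim L^{m+1}y(r)$.
Hence
\[
\int_0^r\frac{dx}{y(x)}\leq\frac1c\log\frac{y(0)}{y(r)}\lesssim\log L,
\]
and we take the supremum over $r\in I$.
\end{proof}

\begin{proof}[Third step: proof of Theorem \ref{thm:mall}]
We may assume $\int\delta\,d\mu<\infty$. Fix $a\in A_L$, with its basis $(e_j)$,
and write $\nu=\nu_a$, $\ell=\ell_a$. For $0\leq r\leq2\ell$ put
$\psi=\psi_a(\,\cdot-r\nu)$ and
\[
E(r)=\sum_j\int\psi^2\,\theta(e_j,e_j)\,d\mu
=\sum_j\langle\partial_{e_j}\db_{e_j}u,\psi^2\rangle.
\]
Since derivatives with constant coefficients commute,
\begin{align*}
E'(r)&=-2\re\sum_j\langle\partial_{e_j}\db_{e_j}u,\partial_\nu(\psi^2)\rangle
=-2\re\sum_j\langle\partial_\nu\db_{e_j}u,\partial_{e_j}(\psi^2)\rangle\\
&=-4\re\sum_j\int\psi\,(\partial_{e_j}\psi)\,\theta(\nu,e_j)\,d\mu.
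\end{align*}
Here $|\partial_{e_j}\psi|\lesssim1$, and
$|\theta(\nu,e_j)|^2\leq\theta(e_j,e_j)$ because $\theta(\nu,\nu)\leq1$. Therefore
\[
|E'(r)|\leq\ell^{-1}E(r)+C\ell\,\mu(B_a+r\nu).
\]
We apply Gronwall's inequality on $[0,r]$ and average over $r\in[\ell,2\ell]$:
\begin{equation}\label{eq:gronwall}
E(0)\lesssim\frac1\ell\int_\ell^{2\ell}E(r)\,dr
+\ell\int_0^{2\ell}\mu(B_a+r\nu)\,dr.
\end{equation}

For $\varepsilon>0$, let $k_\varepsilon$ equal $\kappa/\delta$ where
$\delta>\varepsilon$ and $0$ elsewhere. It is $\mu$-integrable, since
$k_\varepsilon\lesssim\varepsilon^{-2}\delta$. We claim that
\begin{equation}\label{eq:local}
\int_{B(a,1/4)}k_\varepsilon\,d\mu\lesssim\frac1{\delta(a)}\int_0^{2\ell}
\int_{B_a+r\nu}\left(L^{-2}k_\varepsilon+L^{m+1}\delta\right)d\mu\,dr.
\end{equation}
The left side vanishes unless $\delta(a)\geq\varepsilon/2$, which we assume. By
\eqref{eq:slow} and \eqref{eq:basis}, $\kappa\lesssim\sum_j\theta(e_j,e_j)$ on
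$B_a$, so the left side is $\lesssim E(0)/\delta(a)$. We now use Lemma
\ref{lem:translate} on $B_a+r\nu$. For $\ell\leq r\leq2\ell$ it gives
$\theta(e_j,e_j)\leq L^{-2}\kappa$ and $\delta\simeq\ell$. In particular
$\delta>\varepsilon$ there if $L$ is large, so that
$\ell^{-1}\theta(e_j,e_j)\lesssim L^{-2}k_\varepsilon$. For $0\leq r\leq2\ell$ it
gives $\ell\lesssim L^{m+1}\delta$. Inserting these bounds in
\eqref{eq:gronwall} proves \eqref{eq:local}.

Sum \eqref{eq:local} over $a\in A_L$ and use Lemma \ref{lem:translate} (3). On
the remaining balls $B(a,1/4)$ we have $\delta\geq\delta_L/2$, hence
$k_\varepsilon\lesssim\delta_L^{-2}\delta$. We obtain
\[
\int_\Omega k_\varepsilon\,d\mu\leq
C\,\frac{\log L}{L^2}\int_\Omega k_\varepsilon\,d\mu
+C_L\int_\Omega\delta\,d\mu,
\]
where $C$ is independent of $L$ and neither constant depends on $\varepsilon$ or
$u$. Fix $L$ such that $CL^{-2}\log L\leq1/2$, absorb the first term, and let
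$\varepsilon\to0$.
\end{proof}

\section{The radial derivative in lineally convex domains}\label{sec:radial}

After a translation, $0\in\Omega$. The Poincar\'e homotopy, which in
\cite{BCD98,CDM14} is applied to a current and has to be estimated, is here
applied only to a holomorphic function.

\begin{lem}\label{lem:radial}
If $H$ is holomorphic in $\Omega$, there is a holomorphic function $h$ in
$\Omega$ with $\Rad h=H-H(0)$.
\end{lem}

\begin{proof}
Put $h(z)=\int_0^1(H(\lambda z)-H(0))\,d\lambda/\lambda$, along any path from $0$
to $1$ in $\{\lambda\in\Cx:\lambda z\in\Omega\}$. By (G2) such a path exists and
its choice does not matter. The same path serves for all points near $z$, so $h$
is holomorphic, and
$\Rad h(z)=\int_0^1\frac{d}{d\lambda}H(\lambda z)\,d\lambda=H(z)-H(0)$.
\end{proof}

The Nevanlinna class $N(\Omega)$ consists of the holomorphic functions $F$ for
which $\int_{\{\rho=-\varepsilon\}}\log^+|F|\,d\sigma$ stays bounded as
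$\varepsilon\to0^+$, where $\sigma$ is surface measure.

\begin{lem}\label{lem:nev}
If $F\not\equiv0$ is holomorphic in $\Omega$ and $\Rad F/F\in L^1(\Omega)$, then
$F\in N(\Omega)$.
\end{lem}

\begin{proof}
By (G1) no complex tangent hyperplane contains $0$, that is, $\Rad\rho\neq0$ on
$\partial\Omega$. The real vector field $Y=\re\left((\Rad\rho)^{-1}\Rad\right)$
is thus smooth on a closed collar $\{-\varepsilon_0\leq\rho\leq0\}$, and
$Y\rho=1$. Its flow identifies this collar with
$\partial\Omega\times[0,\varepsilon_0]$, the slices being the level sets of
$\rho$, with Jacobians bounded above and below. The smooth function
$U=\log(1+|F|^2)\geq\log^+|F|$ satisfies $|YU|\lesssim|\Rad U|\leq|\Rad F/F|$
almost everywhere. Integration along the flow gives, for
$0<\varepsilon<\varepsilon_0$,
\[
\int_{\{\rho=-\varepsilon\}}U\,d\sigma\lesssim
\int_{\{\rho=-\varepsilon_0\}}U\,d\sigma+\int_\Omega|\Rad F/F|\,dV.\qedhere
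\]
\end{proof}

\section{The zero sets of the Nevanlinna class: proof of Theorem \ref{thm:main}}
\label{sec:zero}

Let $X$ be a divisor in $\Omega$, with irreducible components $X_k$ and
multiplicities $n_k\geq1$. The Blaschke condition reads
\[
\sum_kn_k\int_{X_k}\delta\,d\mathcal{H}^{2n-2}<\infty,
\]
where $\mathcal{H}^{2n-2}$ is Hausdorff measure. By (G3) and Oka's solution of
the second Cousin problem, $X$ is the divisor of a holomorphic function $F_0$. We
use the notation of Section \ref{sec:currents} for $u=\log|F_0|^2$. By the
Poincar\'e--Lelong formula, the Blaschke condition means that
$\int_\Omega\delta\,d\mu<\infty$.

Its necessity is classical. If $F_0\in N(\Omega)$ and $F_0(z_0)\neq0$, apply the
Poisson--Jensen formula at $z_0$ in the domains $\{\rho<-\varepsilon\}$, whose
Poisson kernels at $z_0$ are uniformly bounded. In the limit we get
$\int G\,d\mu<\infty$, where $G\gtrsim\delta$ is the Green function of $\Omega$
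with pole $z_0$.

Conversely, assume $\int_\Omega\delta\,d\mu<\infty$. The first derivatives of the
subharmonic function $u$ are locally integrable, so $\Rad u=\Rad F_0/F_0$ as
distributions. The form $f=\db(\Rad u)$ is $\db$-closed, and its value on a
vector $v$ is the measure $\theta_z(z,v)\,\mu$. For $|v|_z\leq1$, the
Cauchy--Schwarz inequality gives
\[
|\theta_z(z,v)|\leq|z|\,\kappa(z)^{1/2}
\lesssim\delta(z)+\frac{\kappa(z)}{\delta(z)}.
\]
Thus $\tn{f}<\infty$ by Theorem \ref{thm:mall}. Theorem \ref{thm:dbar} provides
$g\in L^1(\Omega)$ with $\db g=f$, so that $H=\Rad u-g$ is holomorphic. Take $h$
from Lemma \ref{lem:radial} and put $F=F_0e^{-h}$. The divisor of $F$ is $X$, and
\[
\Rad F/F=\Rad u-H+H(0)=g+H(0)\in L^1(\Omega).
\]
By Lemma \ref{lem:nev}, $F\in N(\Omega)$. \qed

\begin{rem}
For $n=1$ lineal convexity is no restriction and the Theorem is classical.
Necessity is proved as above. If $X$ satisfies the Blaschke condition, its Green
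potential $P\geq0$ converges. With $F_0$ given by Weierstrass's theorem,
$\log|F_0|+P$ is harmonic. It therefore equals $\re h+\sum b_j\log|z-p_j|$, with
$h$ holomorphic, $b_j$ real, and one point $p_j$ in each bounded component of
$\Cx\setminus\overline\Omega$. Then $F_0e^{-h}$ is bounded.
\end{rem}

\section{Remarks}

The boundary estimate of \cite[Theorem 1.2]{CDM14} played no role above, but our
kernel also yields it. By Lemma \ref{lem:type}, $|\rho(z+v)-\rho(z)|<\delta(z)$
when $|v|_z$ is less than a small constant. Hence
$\|f(z)\|_z/\delta(z)\lesssim\|f(z)\|_k$ for $(0,1)$-forms, where $\|\cdot\|_k$
is the norm of that paper, and it suffices to prove the following.

\begin{prop}
Define $T$ with $M=5n+1+2N$, where $N>2nm$ is an integer. If $f$ is a bounded
$\db$-closed $(0,1)$-form, the solution $Tf$ is continuous on $\overline\Omega$
and
\[
\int_{\partial\Omega}|Tf|\,d\sigma\lesssim
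\int_\Omega\frac{\|f(\zeta)\|_\zeta}{\delta(\zeta)}\,dV(\zeta).
\]
\end{prop}

\begin{proof}
The bound in Lemma \ref{lem:kernel} gains a factor $(1+t)^{-N}$. The roots
$\varphi_j$ extend continuously to $\overline\Omega$, hence so does each
$T(\chi_af)$. By Lemma \ref{lem:type},
\[
|T(\chi_af)(z)|\lesssim\|f\|_\infty\,\delta(a)^{1/m}(1+|z-a|_a)^{-N}.
\]
We claim that, for $z\in\overline\Omega$, $d>0$ and $L\geq1$, there are
$O(L^{2nm})$ points $a\in A$ with $d\leq\delta(a)<2d$ and $|z-a|_a\leq L$.
Euclidean volumes give the bound $O(d^{-2n})$, which suffices unless $L^md$ is
small. In that case, if there is such an $a$, then $z$ is near $\partial\Omega$;
put $w=z-CL^md\,\nabla\rho(z)$ with $C$ a large constant. As in Lemma
\ref{lem:translate}, $w\in\Omega$ and $|\cdot|_w\leq L^{-1}|\cdot|_a$ for all
these $a$, so $|a-z|_w\leq1$. Also $|w-a|_a\lesssim L^m$, so
$|\cdot|_a\lesssim L^m|\cdot|_w$ by Lemma \ref{lem:norm}. The disjoint balls
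$B(a,1/10)$ thus contain $|\cdot|_w$-balls of center $a$ and radius
$\simeq L^{-m}$, and the claim follows by comparing volumes. Summing over dyadic
$L$ and $d$, we see that $\sum_aT(\chi_af)$ converges uniformly on
$\overline\Omega$.

Now fix $\zeta\in B_a$. For $z\in\partial\Omega$ we have
$t=|\zeta-z|_\zeta\geq1$. The Euclidean $\delta(\zeta)$-neighborhood of
$S_L=\{z\in\partial\Omega:t\leq L\}$ has volume
$\gtrsim\delta(\zeta)\sigma(S_L)$ and lies in $\{t\leq L+1\}$. So
$J_a\,\sigma(S_L)\lesssim L^{2n}/\delta(\zeta)$. Since
$\|K\|_\zeta\lesssim t^{-2n-2}$, a dyadic sum gives
$J_a\int_{\partial\Omega}\|K\|_\zeta\,d\sigma(z)\lesssim1/\delta(\zeta)$, and
Fubini's theorem ends the proof.
\end{proof}

\end{document}
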